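\documentclass[leqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{observation}[equation]{Observation}
\newtheorem*{overview}{Proof Overview}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\et}{\textup{\'et}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\fh}{\mathrm{fh}}
\newcommand{\Et}{\mathrm{Et}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\ZZ}{\mathbf Z}
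\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}

\title{Nonabelian smooth basechange without torsion or truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haine, Holzschuh, and Wolf proved smooth basechange for étale sheaves of spaces that are truncated and torsion. We remove both hypotheses. On a noetherian or finite-dimensional scheme of characteristic zero, smooth basechange holds for every hypercomplete sheaf, with no assumption on cohomological dimension. In general, it holds when the stalks are null for the Moore spaces at the residue characteristics, and no larger class of stalks works. For arbitrary qcqs schemes and prosmooth morphisms, we prove the same result with hypercompletion replaced by a finitary variant. We also show by example that the statement for all sheaves is false, and that the hypercomplete statement fails in infinite dimension and for prosmooth morphisms.
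\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This paper asks which étale sheaves of spaces satisfy smooth basechange. Throughout, we consider a pullback square of qcqs schemes
\begin{equation}\label{sq}
\begin{tikzcd}
W \arrow[r,"\bar f"] \arrow[d,"\bar g"'] & Y \arrow[d,"g"]\\
X \arrow[r,"f"'] & Z.
\end{tikzcd}
\end{equation}
Let $\Sigma$ be the set of primes invertible on $Z$. Haine, Holzschuh, and Wolf \cite[Theorem 0.1]{HHW} proved that if $f$ is prosmooth, then the exchange transformation $f^*g_*F\to\bar g_*\bar f^*F$ is an equivalence for every \emph{$\Sigma$-torsion} sheaf of spaces $F$ on $Y$. Such a sheaf is by definition truncated, and it is a filtered colimit of constructible sheaves whose homotopy groups are finite $\Sigma$-groups.

\subsection{The basechange theorems}

The right condition on coefficients turns out to be much weaker.

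\begin{definition}\label{def:null}
Let $p$ be a prime. A space $E$ is \emph{$p$-null} if, at every basepoint, $\pi_1E$ has no element of order $p$ and $p$ acts invertibly on $\pi_nE$ for all $n\geq2$. It is \emph{$\Sigma$-admissible} if it is $p$-null for all primes $p\notin\Sigma$.
\end{definition}

If $Z$ is a $\QQ$-scheme, then every space is $\Sigma$-admissible. Write $f^*_{\hyp}$ for pullback followed by hypercompletion.

\begin{theorem}[hypercomplete smooth basechange; Corollary \ref{cor:main}]\label{thm:A}
Assume that $f$ is smooth and that $Y$ is noetherian or of finite Krull dimension. Then for every hypercomplete étale sheaf of spaces $F$ on $Y$ with $\Sigma$-admissible stalks, the exchange transformation
\[ f^*_{\hyp}\,g_*F\longrightarrow\bar g_*\,\bar f^*_{\hyp}F \]
is an equivalence.
\end{theorem}

Nothing is assumed about $g$ or about cohomological dimension. For example, $Y$ can be the spectrum of any field.

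To treat all qcqs schemes, we use a larger class of sheaves. Call $F$ \emph{finitely hypercomplete} if, for each affine étale $U\to Y$, every pushforward of $F|_U$ to an affine scheme of finite type over $\ZZ$ is hypercomplete. These sheaves form a left exact localization of $Y_{\et}$ containing the hypercomplete sheaves. Write $f^*_{\fh}$ for the corresponding pullback; on truncated sheaves it is just $f^*$. The next result therefore contains \cite[Theorem 0.1]{HHW}.

\begin{theorem}[Theorem \ref{thm:fh}]\label{thm:B}
Assume only that $f$ is prosmooth. For every finitely hypercomplete sheaf $F$ on $Y$ whose spaces of sections are $\Sigma$-admissible, $f^*_{\fh}g_*F\to\bar g_*\bar f^*_{\fh}F$ is an equivalence.
\end{theorem}

\begin{overview}
For truncated sheaves, a Godement resolution reduces the problem to constant coefficients on Milnor fibers. These have profinite homotopy type, which lets us pass from finite to admissible coefficients. Postnikov towers then handle schemes of finite cohomological dimension, and approximation gives Theorem \ref{thm:B}.

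To deduce Theorem \ref{thm:A}, we must show that $\bar f^*_{\fh}F$ is hypercomplete. Postnikov towers no longer converge here, so we argue one prime at a time. By Poincaré duality, $\bar f^*_{\fh}$ preserves all limits after mapping in from a mod $\ell$ Moore space. The resulting left adjoint forces hypercompleteness ``mod $\ell$''. The failure of hypercompleteness is then rational in high degrees. A rational obstruction is seen by the Nisnevich topology, where the hypothesis on $Y$ makes it vanish.
\end{overview}

\subsection{The hypotheses cannot be dropped}

The class of stalks in Theorem \ref{thm:A} is the largest possible.

\begin{theorem}[optimal coefficients; Corollary \ref{cor:iff}]\label{thm:C}
\leavevmode
\begin{enumerate}
\item If a space $E$ is not $\Sigma$-admissible, then Theorem \ref{thm:A} fails for $X=\Aff^1_Z$, the spectrum $Y$ of a suitable field, and the constant hypersheaf at $E$.
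\item Fix $g\colon Y\to Z$ and a truncated sheaf $F$ on $Y$. The following are equivalent:
\begin{enumerate}
\item For every qcqs $Y'\to Y$, the sheaf $F|_{Y'}$ satisfies basechange for $Y'\to Z$ along every prosmooth $X\to Z$.
\item For every geometric point $y\to Y$, the stalk $F_y$ is $p$-null for each prime $p$ that is the residue characteristic of a specialization of $g(y)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

One might hope that in characteristic zero smooth basechange holds for all sheaves on all qcqs schemes. This is false in each of the usual $\infty$-topoi.

\begin{theorem}[counterexamples; \S\ref{sec:counter}]\label{thm:D}
Over $\CC$, basechange fails in each of the following settings, for a sheaf whose stalks have finite homotopy groups:
\begin{enumerate}
\item without hypercompletion, for $Z=\Spec\CC$ and $X=Y=\Aff^1$;
\item for hypercomplete sheaves, with $Z=\Spec\CC$, $X=\Gm$, and $Y$ an infinite product of curves;
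\item for hypercomplete sheaves, with $Y$ and $Z$ Dedekind schemes and $f$ prosmooth;
\item for Postnikov completions, with $Z=\Spec\CC$, $X=\Gm$, and $Y$ the spectrum of a field.
\end{enumerate}
\end{theorem}

Item (4) shows that Theorem \ref{thm:A} is not a statement about convergence of Postnikov towers. Item (2) shows that some hypothesis on $Y$ is needed; we do not characterize the schemes $Y$ for which the conclusion holds.

\subsection{Applications}

Theorem \ref{thm:A} implies smooth basechange for hypercomplete sheaves of spectra and for unbounded complexes, once the residue characteristics are inverted (Corollary \ref{cor:spectra}). In characteristic zero, it also gives a Künneth formula for étale homotopy types with neither completion nor truncation (Corollary \ref{cor:kunneth}).

\subsection{Related work}

The torsion theorem is due to Artin for abelian sheaves \cite[Exposés XV--XVI]{SGA4}, to Giraud for stacks \cite[Chapitre VII]{Gi}, and to \cite{HHW} for sheaves of spaces, following Chough's work on proper basechange \cite{Ch}. We use it as an input. Liu \cite[Appendix A]{Li}, adapting an argument of Deninger \cite{De}, proved a version for non-torsion abelian sheaves. Cisinski and Déglise \cite[Theorem 1.3.1]{CD} treat unbounded complexes over torsion rings, for locally noetherian schemes and $g$ of finite type. Basechange for twisted Eilenberg--MacLane sheaves is studied in \cite{HSS}, and untruncated étale sheaves of spaces under bounds on cohomological dimension in \cite{Ma}.

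Admissible spaces are the local objects for Anderson localization; see \cite{Ca}. That rational étale descent reduces to Nisnevich descent is a principle familiar from Thomason \cite{Th}. We rely on the study of hypercompleteness by Clausen and Mathew \cite{CM}, and Theorem \ref{thm:D}(1) is modelled on their non-hypercomplete sheaves on $B\ZZ_p$.

\subsection*{Linear overview}

Section \ref{sec:back} collects background. Section \ref{sec:trunc} treats truncated sheaves and proves Theorem \ref{thm:C}. Theorem \ref{thm:B} is proved in \S\ref{sec:fh}, and Theorem \ref{thm:A} in \S\ref{sec:hyp}. Section \ref{sec:counter} contains the counterexamples and \S\ref{sec:app} the applications.

\section{Background}\label{sec:back}

This section fixes notation (\S\ref{ss:not}), records the formal properties of admissibility (\S\ref{ss:adm}), and recalls what finite cohomological dimension gives (\S\ref{ss:bdd}).

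\subsection{Notation and terminology}\label{ss:not}

\begin{notation}
Schemes are qcqs. We write $X_{\et}$ for the $\infty$-topos of étale sheaves of spaces on $X$, and $X_{\hyp}$ for its hypercompletion. If $X$ is affine, $X_{\et}$ consists of the sheaves on the category $\Et(X)$ of affine étale $X$-schemes. The strict localization at a geometric point $x$ is $X_{(x)}$. For a space $E$, we write $\Gamma_{\hyp}(X;E)$ for the global sections of the constant hypersheaf at $E$. A map of spaces is \emph{$n$-connective} if its fibers are $(n-1)$-connected. A morphism $X\to Z$ is \emph{prosmooth} if $X$ is a cofiltered limit of smooth $Z$-schemes with affine transition maps.
\end{notation}

\begin{recollection}
Hypercompletion is left exact and commutes with étale restriction. Truncated sheaves are hypercomplete, and pushforwards preserve hypercomplete sheaves \cite[\S6.5.2]{HTT}. A map in $X_{\et}$ is $\infty$-connective if and only if it is an equivalence on stalks \cite[Theorem A.4.0.5]{SAG}.
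\end{recollection}

\begin{recollection}\label{rec:HHW}
We use three results of \cite{HHW}, numbered as in the arXiv version.
\begin{enumerate}
\item If $f$ is prosmooth and the primes in $\Sigma$ are invertible on $Z$, basechange holds for $\Sigma$-torsion sheaves (Theorem 0.1). This includes constant sheaves at \emph{$\Sigma$-finite} spaces, i.e., truncated spaces with finite $\pi_0$ whose homotopy groups are finite $\Sigma$-groups.
\item Let $F\in Y_{\et}$ be truncated and let $x\to X$ be a geometric point with image $z$. Then $(g_*F)_z\simeq\Gamma(Y\times_ZZ_{(z)};F)$, and the stalk at $x$ of the exchange transformation is the pullback map $\Gamma(Y\times_ZZ_{(z)};F)\to\Gamma(W\times_XX_{(x)};F)$ (\S2.2).
\item The protruncated étale homotopy type preserves cofiltered limits with affine transition maps (\S3.1).
\end{enumerate}
\end{recollection}

\subsection{Admissible sheaves}\label{ss:adm}

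Let $M_p=S^1\cup_pe^2$ be the mod $p$ Moore space. For a pointed space $E$, the space $\Map_*(M_p,E)$ is the fiber of the $p$-th power map of $\Omega E$. By the long exact sequence, a space $E$ is $p$-null if and only if the diagonal $E\to E^{M_p}$ is an equivalence.

\begin{definition}
Let $\Sigma$ be a set of primes. A sheaf $F$ is \emph{$\Sigma$-admissible} if $F\to F^{M_p}$ is an equivalence for all $p\notin\Sigma$; equivalently, if all its spaces of sections are $\Sigma$-admissible.
\end{definition}

\begin{observation}
Since $M_p$ is a finite complex, left exact functors preserve admissibility. This applies to pullbacks, pushforwards, and hypercompletion. A hypercomplete sheaf is $\Sigma$-admissible if and only if its stalks are. In particular, truncations of $\Sigma$-admissible sheaves are $\Sigma$-admissible, and so are $\Sigma$-torsion sheaves.
\end{observation}

\subsection{Bounded schemes}\label{ss:bdd}

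\begin{definition}
Let $d\geq2$. A scheme $X$ is \emph{$d$-bounded} if $H^i(U;A)=0$ for all $i>d$, all étale $U\to X$, and all abelian étale sheaves $A$ on $U$. It is \emph{bounded} if it is $d$-bounded for some $d$. An affine scheme is \emph{imaginary} if its ring contains a root of $T^2+1$ or of $T^2+T+1$.
\end{definition}

Every scheme has an étale cover by imaginary affine schemes, and every imaginary affine scheme is a cofiltered limit of imaginary ones of finite type over $\ZZ$.

\begin{recollection}
A scheme of finite Krull dimension whose residue fields have uniformly bounded cohomological dimension is bounded \cite[Corollary 3.29]{CM}. Examples are schemes of finite type over a separably closed field, and imaginary affine schemes of finite type over a subring of $\QQ$. A cofiltered limit of $d$-bounded affine schemes is $d$-bounded \cite[Exposé VII, \S5]{SGA4}.
\end{recollection}

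The next lemma is standard; compare \cite[Proposition 2.10]{CM}.

\begin{lemma}\label{lem:post}
Let $X$ be $d$-bounded and $F\in X_{\hyp}$. For every étale $U\to X$ and $k\geq d-1$, the map $F(U)\to(\tau_{\leq k}F)(U)$ is $(k+1-d)$-connective.
\end{lemma}

\begin{proof}
Let $j\geq d$. A fiber of $(\tau_{\leq j}F)(U)\to(\tau_{\leq j-1}F)(U)$ is the space of sections of a $j$-gerbe on $U$, banded by some $A$. This gerbe is trivial because $H^{j+1}(U;A)=0$ \cite[\S7.2.2]{HTT}. So the fiber has homotopy groups $\pi_i=H^{j-i}(U;A)$ and is $(j-d)$-connective. Hence the assertion holds for $\hat F=\lim_k\tau_{\leq k}F$ in place of $F$, with the same targets. It follows that $F\to\hat F$ is $\infty$-connective. Both sheaves are hypercomplete, so $F\simeq\hat F$.
\end{proof}

\begin{notation}\label{not:sys}
Let $X=\lim_iX_i$ be a cofiltered limit of affine schemes, with projections $p_i$ and transition maps $p_{ji}\colon X_j\to X_i$. Then $\Et(X)=\colim_i\Et(X_i)$. A \emph{system} of sheaves consists of sheaves $F_i$ on $X_i$ and coherent maps $F_i\to p_{ji,*}F_j$. It defines a presheaf on $\Et(X)$ by
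\[ F_\infty(U)=\colim_iF_i(U_i), \]
where $(U_i)$ is a compatible family of models of $U$. This presheaf is the colimit of the presheaf pullbacks of the $F_i$. If $F_i=p_{i,*}F$, then $F_\infty=F$.
\end{notation}

\begin{lemma}\label{lem:cont}
If all $X_i$ are $d$-bounded and all $F_i$ are hypercomplete, then $F_\infty$ is a hypercomplete sheaf. Hence it is the colimit of the $p^*_{i,\hyp}F_i$ in $X_{\hyp}$. In particular, filtered colimits of hypercomplete sheaves on a bounded affine scheme are computed sectionwise.
\end{lemma}

\begin{proof}
The $\tau_{\leq k}F_i$ form a system; let $G_k$ be the associated presheaf. Covers descend to some $X_i$, and descent for $k$-truncated presheaves is a finite limit condition. So $G_k$ is a $k$-truncated sheaf. By Lemma \ref{lem:post}, $F_\infty\to G_k$ is sectionwise $(k+1-d)$-connective. Thus $F_\infty\simeq\lim_kG_k$ is a hypercomplete sheaf. For the last statement, take all $X_i$ equal.
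\end{proof}

\section{From torsion coefficients to admissible coefficients}\label{sec:trunc}

In \S\ref{ss:trunc} we prove basechange for truncated admissible sheaves. In \S\ref{ss:nec} we show that admissibility is necessary.

\subsection{Basechange for truncated sheaves}\label{ss:trunc}

\begin{lemma}[Milnor fibers]\label{lem:milnor}
Let $X\to Z$ be a prosmooth local morphism of strictly local schemes, and let $\Sigma$ be a set of primes invertible on $Z$. Let $\Spec K\to Z$ be a morphism with $K$ separably closed, and put $M=X\times_Z\Spec K$. Then $E\to\Gamma(M;E)$ is an equivalence for every truncated $\Sigma$-admissible space $E$.
\end{lemma}

\begin{proof}
The scheme $M$ is a cofiltered limit of smooth affine $K$-schemes. The protruncated étale homotopy type of a normal noetherian scheme is profinite, by \cite[Theorem 11.1]{AM} and the comparison in \cite[\S5]{Ho}. By Recollection \ref{rec:HHW}(3), the protruncated homotopy type $P$ of $M$ is profinite too. So there are $\pi$-finite spaces $P_\alpha$ with $\Gamma(M;E)=\colim_\alpha\Map(P_\alpha,E)$ for all truncated $E$. By Recollection \ref{rec:HHW}(1) and (2), the lemma holds for $\Sigma$-finite $E$. In particular $P$ is connected, and we may take the $P_\alpha$ to be pointed and connected.

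Suppose $E$ is $1$-truncated. A homomorphism $\pi_1P_\alpha\to\pi_1(E,e)$ has finite image $G$, which is a $\Sigma$-group by Cauchy's theorem. The lemma for $BG$ shows that the homomorphism becomes trivial at a later stage. Thus the space of pointed maps $P\to(E,e)$ is contractible for all $e$, as required.

Next let $A$ be an abelian group on which all $p\notin\Sigma$ act invertibly. We claim that $H^i(P;A)=0$ for $i>0$. This holds for finite $\Sigma$-groups, hence for $\Sigma$-torsion groups by passing to filtered colimits. It holds for $\QQ$-vector spaces because the $P_\alpha$ are rationally acyclic. The kernel and cokernel of $A\to A\otimes\QQ$ are $\Sigma$-torsion, so the claim follows.

Finally let $E$ be $n$-truncated with $n\geq2$. By induction, every map $P\to\tau_{\leq n-1}E$ is constant. The fiber of $\Map(P,E)\to\Map(P,\tau_{\leq n-1}E)\simeq\tau_{\leq n-1}E$ over $e$ is $\Map(P,K(\pi_n(E,e),n))$. By the claim, this is $K(\pi_n(E,e),n)$.
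\end{proof}

\begin{proposition}\label{prop:trunc}
Let $f$ be prosmooth and $\Sigma$ a set of primes invertible on $Z$. Then $f^*g_*F\to\bar g_*\bar f^*F$ is an equivalence for every truncated $\Sigma$-admissible $F\in Y_{\et}$.
\end{proposition}

\begin{proof}
First suppose that $Y$ is reduced of dimension zero. This property passes to $Y\times_ZZ_{(z)}$, so by Recollection \ref{rec:HHW}(2) we may assume that $f$ is a local morphism of strictly local schemes. We must then show that $\Gamma(Y;F)\simeq\Gamma(W;\bar f^*F)$. It suffices to see that $F\to\bar f_*\bar f^*F$ is an equivalence. The strict localizations of $Y$ are spectra of separably closed fields, so on stalks this is Lemma \ref{lem:milnor}.

In general, choose a finite affine open cover $\{Y_j\}$ of $Y$, and put
\[ Y'=\coprod_j\Spec\prod_{y\in Y_j}\kappa(y). \]
Then $Y'$ is affine, reduced, and zero-dimensional, and $\pi\colon Y'\to Y$ is surjective. Let $G$ be a truncated $\Sigma$-admissible sheaf on $Y'$. By the first case, $G$ satisfies basechange for $g\pi$ along $f$, and for $\pi$ along $\bar f$. By pasting exchange transformations, $\pi_*G$ satisfies basechange for $g$ along $f$.

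Now let $F$ be $n$-truncated and consider the augmented cosimplicial object $F\to(\pi_*\pi^*)^{\bullet+1}F$. Its terms are $n$-truncated, so its totalization is computed by a finite limit and is preserved by left exact functors. It splits after applying $\pi^*$, which is conservative on truncated sheaves. Hence $F$ is the totalization. Each term is of the form $\pi_*G$, and $f^*g_*$ and $\bar g_*\bar f^*$ are left exact. The result follows.
\end{proof}

\subsection{Admissibility is necessary}\label{ss:nec}

We show that a Milnor fiber of the affine line in residue characteristic $p$ has $B\ZZ_p$ as a retract, and that $B\ZZ_p$ detects $p$-null spaces.

\begin{lemma}\label{lem:detect}
Let $L$ be a field with absolute Galois group $\ZZ_p$. If $E\to\Gamma_{\hyp}(L;E)$ is an equivalence, then $E$ is $p$-null.
\end{lemma}

\begin{proof}
The class $\mathcal C$ of spaces satisfying the hypothesis is closed under finite limits. Since $\ZZ_p$ has cohomological dimension $1$, its open subgroups have strict cohomological dimension at most $2$; that is, $\Spec L$ is $2$-bounded. By Lemma \ref{lem:post}, $\Gamma_{\hyp}(L;E)\to\Gamma(L;\tau_{\leq k}E)$ is surjective on $\pi_0$ for all $k\geq1$.

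Let $E\in\mathcal C$ be pointed. Taking $k=1$, every continuous homomorphism $\ZZ_p\to\pi_1E$ is trivial. So $\pi_1E$ has no element of order $p$, at any basepoint. It follows that $\tau_{\leq1}E\in\mathcal C$, and hence that the universal cover $\tilde E$ lies in $\mathcal C$. Put $A=\pi_2E$. Taking $k=2$ for $\tilde E$ gives $H^2(\ZZ_p;A)=0$. The first step applied to $\Omega E$ shows that $A$ has no $p$-torsion, so $H^1(\ZZ_p;A)=0$. The sequence $0\to A\to A\to A/p\to0$ now gives $A/p\cong H^1(\ZZ_p;A/p)=0$. Thus $p$ acts invertibly on $\pi_2E$. Apply this to the iterated loop spaces of $E$.
\end{proof}

For a local ring $(R,\mathfrak m)$, write $R\{u\}$ for the henselization of $R[u]$ at $(\mathfrak m,u)$.

\begin{lemma}\label{lem:retract}
Let $R$ be strictly henselian of residue characteristic $p>0$. Let $\phi\colon R\to K$ be a homomorphism to an algebraically closed field that is not algebraic over the fraction field of $\phi(R)$. Put $M=\Spec(R\{u\}\otimes_RK)$. Then there are a field $L$ with absolute Galois group $\ZZ_p$ and a morphism $\Spec L\to M$ that admits a retraction on étale $\infty$-topoi.
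\end{lemma}

\begin{proof}
The scheme $M$ is a limit of smooth affine $K$-curves with étale transition maps, and it is connected by Lemma \ref{lem:milnor}. So it is normal and integral, and $H^2(M;\ZZ/p)=0$.

We claim that $H^1(M;\ZZ/p)\neq0$. Choose $c\in K$ transcendental over $\phi(R)$, and a valuation ring $V$ of $K$ that dominates $\phi(R)$ and has $c$ in its maximal ideal. Let $k$ be its residue field, which has characteristic $p$. Consider the equation
\[ w^p=1+u\quad\text{if }\operatorname{char}K=0,\qquad\qquad w^p-cw=u\quad\text{if }\operatorname{char}K=p. \]
It defines a $\ZZ/p$-torsor on $M$. If the torsor were trivial, the equation would have a solution in $V\{u\}\otimes_VK$. Since $V\{u\}$ is a normal domain, the solution would lie in $V\{u\}$. Its image in $k[[u]]$ would be a $p$-th root of $1+u$ or of $u$, which is impossible.

As $H^2(M;\ZZ/p)=0$, a nonzero class lifts to a surjection $\pi_1(M)\to\ZZ_p$. This defines a geometric morphism from $M_{\et}$ to the $\infty$-topos of sheaves on finite continuous $\ZZ_p$-sets. The absolute Galois group of the function field of $M$ surjects onto $\pi_1(M)$, so it has a closed subgroup mapping isomorphically to $\ZZ_p$. Take $L$ to be the fixed field of this subgroup.
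\end{proof}

\begin{proposition}\label{prop:nec}
Let $g\colon\Spec K\to Z$ have image $t$, where $K$ is algebraically closed and not algebraic over $\kappa(t)$. Suppose that $t$ specializes to a point $z$ of characteristic $p>0$. If the constant hypersheaf at $E$ satisfies hypercomplete basechange for $g$ along $X=\Aff^1_Z\to Z$, then $E$ is $p$-null.
\end{proposition}

\begin{proof}
We may assume that $Z$ is affine and $E$ is nonempty. Regard $z$ as a geometric point, and let $x$ be the origin over $z$. Put $S=Z_{(z)}\times_Z\Spec K$ and $N=X_{(x)}\times_Z\Spec K$. By Lemma \ref{lem:cont}, the stalk at $x$ of the exchange transformation is $\Gamma_{\hyp}(S;E)\to\Gamma_{\hyp}(N;E)$.

The scheme $S$ is a nonempty profinite set of copies of $\Spec K$. For a clopen $S'\subset S$, the corresponding map for $N\times_SS'\to S'$ is a retract of this equivalence, so it is an equivalence. Shrink $S'$ to a point and apply Lemma \ref{lem:cont} again. This gives $E\simeq\Gamma_{\hyp}(M;E)$ for a scheme $M$ as in Lemma \ref{lem:retract}. The map $E\to\Gamma_{\hyp}(L;E)$ is a retract of this one, and Lemma \ref{lem:detect} applies.
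\end{proof}

\begin{corollary}\label{cor:iff}
Theorem \ref{thm:C} holds.
\end{corollary}

\begin{proof}
For (1), choose $p\notin\Sigma$ such that $E$ is not $p$-null, and apply Proposition \ref{prop:nec} with $t=z$ a point of characteristic $p$. In (2), (a) implies (b) by the same proposition, with $Y'$ the spectrum of an algebraically closed transcendental extension of $\kappa(y)$.

Conversely, (b) is stable under pullback, so we may take $Y'=Y$. By Recollection \ref{rec:HHW}(2), we may replace $X$ and $Z$ by strict localizations. Then (b) says that $F$ is admissible for the set of primes invertible on $Z$, and Proposition \ref{prop:trunc} applies.
\end{proof}

\section{Finitely hypercomplete sheaves}\label{sec:fh}

This section proves Theorem \ref{thm:B}. We set up the localization in \S\ref{ss:loc}, and reduce basechange to bounded schemes in \S\ref{ss:fhbc}.

\subsection{The localization}\label{ss:loc}

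\begin{definition}
A sheaf $F\in X_{\et}$ is \emph{finitely hypercomplete} if $h_*(F|_U)$ is hypercomplete for every affine étale $U\to X$ and every morphism $h\colon U\to T$ to an affine scheme of finite type over $\ZZ$. Write $X_{\fh}\subset X_{\et}$ for the full subcategory of these sheaves.
\end{definition}

\begin{observation}\label{obs:fh}
\leavevmode
\begin{enumerate}
\item We have $X_{\hyp}\subset X_{\fh}$, with equality if $X$ is affine of finite type over $\ZZ$.
\item The objects of $X_{\fh}$ are the local objects for a set of morphisms. So the inclusion has an accessible left adjoint $L_{\fh}$. By (1), $F\to L_{\fh}F$ is $\infty$-connective.
\item By Mayer--Vietoris, the defining condition extends to all qcqs étale $U\to X$. Hence pushforwards and étale restrictions preserve finitely hypercomplete sheaves. It follows that $L_{\fh}$ commutes with étale restriction.
\end{enumerate}
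We put $f^*_{\fh}=L_{\fh}f^*$. It is left adjoint to $f_*\colon X_{\fh}\to Z_{\fh}$.
\end{observation}

\begin{lemma}\label{lem:fhcont}
In Notation \ref{not:sys}, assume that the $X_i$ are imaginary and the $F_i$ are finitely hypercomplete. Then $F_\infty$ is a finitely hypercomplete sheaf. Hence it is the colimit of the $p^*_{i,\fh}F_i$ in $X_{\fh}$.
\end{lemma}

\begin{proof}
Every finite cover in $\Et(X)$, and every pair $(U,h)$ as in the definition, descends to some $X_i$. So a presheaf $F$ on $\Et(X)$ is a finitely hypercomplete sheaf if and only if every $p_{i,*}F$ is.

Now $p_{i,*}F_\infty$ is the sectionwise colimit of the $p_{ji,*}F_j$. It therefore suffices to show that finitely hypercomplete sheaves on an imaginary affine scheme are closed under sectionwise filtered colimits. Write the scheme as a limit of imaginary schemes of finite type over $\ZZ$. By the first paragraph we may assume it is itself of finite type. Then it is bounded, and we conclude by Observation \ref{obs:fh}(1) and Lemma \ref{lem:cont}.
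\end{proof}

\begin{corollary}\label{cor:lex}
The functor $L_{\fh}$ is left exact. If $X$ is imaginary, affine, and of finite type over a subring of $\QQ$, then $X_{\fh}=X_{\hyp}$.
\end{corollary}

\begin{proof}
Left exactness is étale local, so let $X=\lim X_i$ with $X_i$ imaginary and of finite type over $\ZZ$. By Lemma \ref{lem:fhcont}, $L_{\fh}F$ is the presheaf associated to the system of hypercompletions of the $p_{i,*}F$. This construction is left exact in $F$.

For the second claim, we can take the $X_i$ to be open subschemes of a single $d$-bounded scheme. If $F\in X_{\fh}$, then the $p_{i,*}F$ are hypercomplete, so $F$ is hypercomplete by Lemma \ref{lem:cont}.
\end{proof}

\subsection{Basechange}\label{ss:fhbc}

\begin{lemma}\label{lem:bddbc}
Let $f$ be prosmooth and $\Sigma$ a set of primes invertible on $Z$. If $Y$ and $W$ are bounded, then $f^*_{\hyp}g_*F\to\bar g_*\bar f^*_{\hyp}F$ is an equivalence for every $\Sigma$-admissible $F\in Y_{\hyp}$.
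\end{lemma}

\begin{proof}
Let $Y$ and $W$ be $d$-bounded. By Lemma \ref{lem:post}, both maps
\[ f^*_{\hyp}g_*F\to f^*g_*\tau_{\leq k}F\qquad\text{and}\qquad\bar g_*\bar f^*_{\hyp}F\to\bar g_*\bar f^*\tau_{\leq k}F \]
are $(k+1-d)$-connective. Their targets agree by Proposition \ref{prop:trunc}. As $k$ is arbitrary, the exchange transformation is an $\infty$-connective map of hypercomplete sheaves.
\end{proof}

\begin{theorem}\label{thm:fh}
Let $f$ be prosmooth and $\Sigma$ a set of primes invertible on $Z$. Then $f^*_{\fh}g_*F\to\bar g_*\bar f^*_{\fh}F$ is an equivalence for every $\Sigma$-admissible $F\in Y_{\fh}$.
\end{theorem}

\begin{proof}
The claim is étale local on $Z$ and on $X$. So we may assume that $Z$ is affine and imaginary, and that $X$ is a cofiltered limit of smooth affine $Z$-schemes. Since $f^*_{\fh}$ is left exact, both sides satisfy Mayer--Vietoris for open covers of $Y$. So we may also assume that $Y$ is affine.

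Let $R=\ZZ[p^{-1}:p\in\Sigma]$. By \cite[\S8 and 17.7.8]{EGA}, the square \eqref{sq} is a cofiltered limit of pullback squares of imaginary affine schemes $W_i,X_i,Y_i,Z_i$ of finite type over $R$, with $f_i\colon X_i\to Z_i$ smooth. These schemes are bounded, and by Corollary \ref{cor:lex} the two notions of hypercompleteness agree on them.

Let $F_i$ be the pushforward of $F$ to $Y_i$. It is hypercomplete and $\Sigma$-admissible. By Lemma \ref{lem:fhcont}, $F$ is the colimit of the pullbacks of the $F_i$. Likewise $g_*F$ is the colimit of the pullbacks of the $g_{i,*}F_i$. The functors $f^*_{\fh}$ and $\bar f^*_{\fh}$ preserve colimits. So Lemma \ref{lem:fhcont}, applied to $X$ and to $W$, gives for $U\in\Et(X)$
\begin{align*}
(f^*_{\fh}g_*F)(U)&\simeq\colim_i\,(f^*_{i,\hyp}g_{i,*}F_i)(U_i),\\
(\bar g_*\bar f^*_{\fh}F)(U)&\simeq\colim_i\,(\bar g_{i,*}\bar f^*_{i,\hyp}F_i)(U_i).
\end{align*}
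By the functoriality of mates, the exchange transformation is the colimit of the exchange transformations at finite level. These are equivalences by Lemma \ref{lem:bddbc}.
\end{proof}

\section{Hypercomplete sheaves}\label{sec:hyp}

We now show that, under the hypotheses of Theorem \ref{thm:A}, the functor $\bar f^*_{\fh}$ preserves hypercompleteness. We prove this mod $\ell$ in \S\ref{ss:modl}, deal with the rational part in \S\ref{ss:rat}, and conclude in \S\ref{ss:end}.

\begin{notation}
For a prime $\ell$ and a pointed sheaf $F$, put
\[ F[\ell]=\Map_*(S^2\wedge M_\ell,F)=\operatorname{fib}(\ell\colon\Omega^3F\to\Omega^3F). \]
The functor $F\mapsto F[\ell]$ preserves limits and commutes with left exact functors. The sheaf $F[\ell]$ is a double loop object, and its homotopy presheaves, including $\pi_0$, are abelian groups killed by $\ell^2$. In particular it is $\{\ell\}$-admissible. If the sections of $F$ are $\ell$-null, then $F[\ell]$ is contractible.
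\end{notation}

\subsection{Hypercompleteness mod $\ell$}\label{ss:modl}

\begin{lemma}\label{lem:prod}
Let $f\colon X\to Y$ be a smooth morphism of imaginary affine schemes of finite type over $\ZZ[1/\ell]$. Then the functor $F\mapsto f^*_{\hyp}(F[\ell])$ on pointed hypercomplete sheaves preserves products.
\end{lemma}

\begin{proof}
Call a family $(G_j)$ of pointed hypercomplete sheaves on $Y$ \emph{good} if
\[ f^*_{\hyp}\prod_jG_j\to\prod_jf^*_{\hyp}G_j \]
is an equivalence. Good families are closed under fibers.

Let $\Lambda=\ZZ/\ell^2$. By Poincaré duality, $f^*\simeq f^!(-e)[-2e]$ on $D^+(Y_{\et};\Lambda)$, where $e$ is the relative dimension \cite[Exposé XVIII, 3.1.4 and 3.2.5]{SGA4}. Since $f^!$ is right adjoint to $f_!$, the functor $f^*$ preserves products of uniformly bounded below complexes. Applying $\Omega^\infty$, we see that $(K(A_j,n))_j$ is good for every $n\geq0$ and all sheaves of $\Lambda$-modules $A_j$.

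Now let $G_j=F_j[\ell]$. As $G_j$ is a loop object, there are fiber sequences
\[ \tau_{\leq k}G_j\to\tau_{\leq k-1}G_j\to K(\pi_kG_j,k+1) \]
for $k\geq1$. Also $\tau_{\leq0}G_j$ is a sheaf of $\Lambda$-modules. By induction, $(\tau_{\leq k}G_j)_j$ is good for each $k$.

Let $X$ and $Y$ be $d$-bounded. Products of $n$-connective maps of spaces are $n$-connective. So by Lemma \ref{lem:post}, replacing $G_j$ by $\tau_{\leq k}G_j$ changes both $f^*_{\hyp}\prod G_j$ and $\prod f^*_{\hyp}G_j$ by $(k+1-d)$-connective maps. Letting $k$ grow, $(G_j)$ is good.
\end{proof}

\begin{proposition}\label{prop:modl}
Let $f\colon X\to Y$ be a smooth morphism of imaginary affine schemes, with $\ell$ invertible on $Y$. For every pointed $F\in Y_{\hyp}$, the sheaf $f^*_{\fh}(F[\ell])$ is hypercomplete.
\end{proposition}

\begin{proof}
Consider the accessible left exact functor
\[ \Phi\colon(Y_{\hyp})_*\to X_{\et},\qquad\Phi(F)=f^*_{\fh}(F[\ell]). \]
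We first show that it preserves products. Let $V\in\Et(X)$. The morphism $V\to Y$ is the pullback, along some $q\colon Y\to Y_0$, of a smooth morphism $f_0\colon V_0\to Y_0$ of imaginary affine schemes of finite type over $\ZZ[1/\ell]$. Theorem \ref{thm:fh} with $\Sigma=\{\ell\}$ gives a natural equivalence
\[ \Phi(F)(V)\simeq\Gamma\bigl(V_0;f^*_{0,\hyp}((q_*F)[\ell])\bigr). \]
The right side preserves products by Lemma \ref{lem:prod}.

Thus $\Phi$ preserves all limits and has a left adjoint $\Psi$. Let $\varphi$ be an $\infty$-connective morphism of $X_{\et}$. If $F$ is truncated, so is $\Phi(F)$; hence $\Map(\Psi\varphi,F)\simeq\Map(\varphi,\Phi F)$ is an equivalence. Therefore every truncation of $\Psi\varphi$ is an equivalence. As $\Psi\varphi$ is a morphism of hypercomplete sheaves, it is itself an equivalence. So $\Map(\varphi,\Phi F)$ is an equivalence for \emph{all} $F$, which means that $\Phi(F)$ is hypercomplete.
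\end{proof}

\subsection{The rational part}\label{ss:rat}

The stalks of a Nisnevich sheaf on $X$ are its values, defined by filtered colimits, on henselizations of étale $X$-schemes; see \cite[Appendix A]{BH}.

\begin{lemma}\label{lem:nis}
Let $X$ be noetherian or of finite Krull dimension. A Nisnevich sheaf of spaces $H$ on $X$ with contractible stalks is contractible.
\end{lemma}

\begin{proof}
In finite dimension, this is \cite[Theorem 1.7]{CM}. Let $X$ be noetherian. It is enough to show that every such $H$ has a global section, since we can apply this to the sheaf of nullhomotopies of any map $S^n\to H(V)$.

Choose a maximal open $U\subset X$ with $H(U)\neq\emptyset$, and suppose $x\notin U$. Nisnevich descent is a finite limit condition. So taking colimits over Zariski neighborhoods of $x$ defines a Nisnevich sheaf on $\Spec\mathcal O_{X,x}$. Its stalks are contractible and $\mathcal O_{X,x}$ has finite dimension, so it is contractible. Thus $\colim_{V\ni x}H(V)$ and $\colim_{V\ni x}H(U\cap V)$ are contractible. A section over $U$ therefore extends to $U\cup V$ for some $V\ni x$, a contradiction.
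\end{proof}

\begin{proposition}[hypercompleteness criterion]\label{prop:crit}
Let $X$ be noetherian or of finite Krull dimension, and let $A\in X_{\et}$. Suppose that for every étale $U\to X$, every $a\in A(U)$, and every prime $\ell$, the sheaf $(A|_U,a)[\ell]$ is hypercomplete. Then $A$ is hypercomplete.
\end{proposition}

\begin{proof}
Let $\eta\colon A\to A^{\hyp}$ be the hypercompletion. Fix $a\in A(U)$, and let $H\in U_{\et}$ be the fiber of $\eta$ over $\eta(a)$, pointed by $a$. Its étale stalks are contractible. Hypercompletion is left exact, so the hypothesis says that $H[\ell]$ is contractible for all $\ell$. Hence $\pi_nH(V)$ is a $\QQ$-vector space for every $n\geq4$ and every étale $V\to U$.

Let $V'\to V$ be a finite Galois cover with group $G$. Then $H(V)\simeq H(V')^{hG}$. Finite groups have no higher cohomology with rational coefficients. The Postnikov tower of the $3$-connected cover of $H(V')$ therefore gives
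\[ \pi_nH(V)\cong(\pi_nH(V'))^G\qquad(n\geq4). \]
In particular, $\pi_nH(V)\to\pi_nH(V')$ is injective.

Let $\xi\in\pi_nH(V)$ with $n\geq4$, and let $v\in V$. The class $\xi$ vanishes on the strict henselization at $v$, which is a filtered colimit of finite Galois extensions of the henselization. So $\xi$ vanishes on a finite Galois cover of a Nisnevich neighborhood of $v$. By injectivity, it vanishes on that neighborhood. Thus $\Omega^4H$ has contractible Nisnevich stalks, and it is contractible by Lemma \ref{lem:nis}.

Since $U$ and $a$ were arbitrary, $\eta$ is a $3$-truncated morphism. It is also $\infty$-connective, so it is an equivalence.
\end{proof}

\subsection{The basechange theorem}\label{ss:end}

\begin{theorem}\label{thm:pull}
Let $Y$ be noetherian or of finite Krull dimension, let $\Sigma$ be a set of primes invertible on $Y$, and let $f\colon X\to Y$ be smooth. If $F\in Y_{\hyp}$ is $\Sigma$-admissible, then $f^*_{\fh}F$ is hypercomplete.
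\end{theorem}

\begin{proof}
The scheme $X$ is also noetherian or finite-dimensional, by Seidenberg's bound $\dim R[T]\leq2\dim R+1$. We check the hypothesis of Proposition \ref{prop:crit} for $A=f^*_{\fh}F$ and $a\in A(U)$. This hypothesis is étale local on $U$, and $f^*F\to A$ is $\infty$-connective. So we may assume that $U$ is affine, that $U\to Y$ factors as
\[ U\xrightarrow{f'}Y'\to Y \]
with $Y'$ affine, imaginary, and étale over $Y$, and that $a$ is the pullback of some $b\in F(Y')$. By left exactness,
\[ (A|_U,a)[\ell]\simeq f'^*_{\fh}\bigl((F|_{Y'},b)[\ell]\bigr). \]
If $\ell\notin\Sigma$, this is contractible. If $\ell\in\Sigma$, it is hypercomplete by Proposition \ref{prop:modl}.
\end{proof}

\begin{corollary}\label{cor:main}
Theorem \ref{thm:A} holds.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:pull}, $\bar f^*_{\fh}F$ is hypercomplete, so it equals $\bar f^*_{\hyp}F$. By Theorem \ref{thm:fh}, $f^*_{\fh}g_*F$ is the pushforward of this sheaf along $\bar g$. It is therefore hypercomplete, and equals $f^*_{\hyp}g_*F$. So the two exchange transformations coincide, and Theorem \ref{thm:fh} gives the result.
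\end{proof}

\section{Counterexamples}\label{sec:counter}

This section proves Theorem \ref{thm:D}. We use the following consequence of basechange.

\begin{observation}\label{obs:loc}
Suppose that $Z=\Spec\CC$ and $F$ satisfies basechange. Then $\bar g_*\bar f^*F$ is constant with value $\Gamma(Y;F)$. So every section over $X\times Y$ becomes pulled back from $Y$ after restriction to $U\times Y$, for some connected étale $U\to X$. The same holds for hypercomplete basechange.
\end{observation}

\subsection{Sheaves that are not hypercomplete}

Let $E=\Omega^\infty(\KU/3)$. For a scheme $S$, put $h(S)=\pi_0\Gamma(S_{\et};E)$, computed without hypercompletion. For a finite group $G$, a $G$-torsor on $S$ gives a map $(\KU/3)^0(BG)\to h(S)$. Given $\mu_3$-torsors $\chi_0,\chi_1$ on $S$, let $\alpha(\chi_0,\chi_1)\in h(S)$ be the image of $(\lambda_0-1)(\lambda_1-1)$, where $\lambda_0,\lambda_1$ are the tautological characters of $\mu_3\times\mu_3$. This class is zero if either torsor is trivial.

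\begin{lemma}\label{lem:KU}
Let $L\supset\CC$ be a field with absolute Galois group $\ZZ_3$. If $\chi_0$ and $\chi_1$ are nontrivial, then $\alpha(\chi_0,\chi_1)$ is not in the image of $\pi_0E\to h(\Spec L)$.
\end{lemma}

\begin{proof}
For a finite continuous $\ZZ_3$-set $T$, put
\[ \mathcal E(T)=\colim_m\,(\KU/3)^{T_{h(\ZZ/3^m)}}. \]
For a cyclic $3$-group $C$, the Tate spectrum $\KU^{tC}$ is rational \cite[\S19]{GM}. So for a $\KU$-module $N$ with $C$-action we have $(N/3)^{tC}=0$, and $(N/3)^{hC}\simeq(N/3)_{hC}$ commutes with colimits in $N$. Hence $\mathcal E$ satisfies Galois descent and is a sheaf on $\Spec L$.

The constant sheaf at $E$ maps to $\Omega^\infty\mathcal E$. By Atiyah's theorem \cite{At}, $\pi_0\mathcal E(*)$ is the group ring $\mathbf F_3[\Hom_{\mathrm{cts}}(\ZZ_3,\CC^\times)]$. The image of $\pi_0E$ is $\mathbf F_3$, and the image of $\alpha(\chi_0,\chi_1)$ is $(\chi_0-1)(\chi_1-1)$. Since $\chi_1=\chi_0^{\pm1}$, this is a unit multiple of $(\chi_0-1)^2$. It is nonzero and has augmentation zero, so it does not lie in $\mathbf F_3$.
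\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
On $\Aff^1\smallsetminus\{0,1\}$ with coordinate $u$, let $\chi_0$ and $\chi_1$ be the torsors of cube roots of $u$ and $u-1$. The torsor $\chi_1$ is trivial on a Nisnevich neighborhood of $0$, and $\chi_0$ is trivial on a Nisnevich neighborhood of $1$. By Nisnevich excision, $\alpha(\chi_0,\chi_1)$ extends to a class in $h(\Aff^1)$. Let $X=\Spec\CC[t]$ and $Y=\Spec\CC[s]$, and let $\beta\in h(X\times Y)$ be the pullback of this class along $u=s-t$.

Let $K$ be the fraction field of $\overline{\CC(t)}\otimes_\CC\overline{\CC(s)}$. If the constant sheaf at $E$ satisfied basechange, Observation \ref{obs:loc} would show that $\beta|_K$ comes from $\pi_0E$.

The divisors $u=0$ and $u=1$ dominate both $X$ and $Y$, so they are unramified in $K$. Hence $\chi_0$ and $\chi_1$ are nontrivial characters of the absolute Galois group of $K$. A group is not the union of two proper subgroups, so both are nontrivial on some element $\sigma$. Replacing $\sigma$ by its $3$-primary part, we may assume it generates a pro-$3$ group. By the Artin--Schreier theorem, this group is $\ZZ_3$. Restricting $\beta$ to its fixed field contradicts Lemma \ref{lem:KU}.
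\end{proof}

\subsection{Infinite cup products}

Write $D(S)$ for the unbounded derived category of abelian étale sheaves on $S$. It is the category of hypercomplete sheaves of $\ZZ$-module spectra \cite[Corollary 2.1.2.3]{SAG}. The functor $\Omega^\infty\colon D(S)\to S_{\hyp}$ commutes with pullback and pushforward.

\begin{lemma}\label{lem:cup}
Let $\Lambda$ be a commutative ring and $x_1,x_2,\ldots\in H^1(S;\Lambda)$. There is a morphism $\theta\colon\Lambda\to\bigoplus_{n\geq1}\Lambda[n]$ in $D(S)$ whose $n$-th component is $\pm x_1\cdots x_n$.
\end{lemma}

\begin{proof}
Represent $x_i$ by an extension $0\to\Lambda\to P_i\to\Lambda\to0$. Splicing these gives a resolution $\cdots\to P_2\to P_1$ of $\Lambda$, with $P_{n+1}$ in homological degree $n$. The projections $P_{n+1}\to\Lambda$ vanish on boundaries. So they define a chain map to $\bigoplus_n\Lambda[n]$, whose components are the Yoneda products.
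\end{proof}

Let $\kappa_n\in H^1(\Gm;\ZZ/2^n)$ be the Kummer class of the coordinate. For any connected étale $U\to\Gm$, we have $\kappa_n|_U\neq0$ for large $n$, since $U\to\Gm$ has finite degree. Put
\[ E'=\prod_{n\geq1}K(\ZZ/2^n,n+1)=\Omega^\infty\bigoplus_{n\geq1}\ZZ/2^n[n+1]. \]

\begin{proof}[Proof of Theorem \ref{thm:D}(2)]
Let $C$ be the affine line over $\CC$ with two points glued. The infinite chain of lines over $C$ gives a class $x\in H^1(C;\ZZ)$, which generates $H^1(C;\ZZ/m)\cong\ZZ/m$ for each $m$. Let $Y=\prod_{i\geq1}C$, and let $x_i$ be the pullback of $x$ from the $i$-th factor. On $\Gm\times Y$, compose the morphism $\theta$ of Lemma \ref{lem:cup} with $\bigoplus_n\kappa_n[n]$. This gives a class $\beta\in\pi_0\Gamma_{\hyp}(\Gm\times Y;E')$ with components $\pm\kappa_nx_1\cdots x_n$.

Suppose that $\beta|_{U\times Y}$ is pulled back from $Y$. Its components vanish on $\{u\}\times Y$ for a closed point $u\in U$, so they vanish on $U\times Y$. Restricting to $U\times C^n$ and applying the Künneth formula gives $\kappa_n|_U=0$ for all $n$, a contradiction. By Observation \ref{obs:loc}, basechange fails.
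\end{proof}

For the last two examples, let $L=\CC(t_1,t_2,\ldots)$, and write $(t_i)$ for the Kummer class of $t_i$.

\begin{proof}[Proof of Theorem \ref{thm:D}(3)]
Let $Z=\Aff^1_\CC$ and $Y=\Aff^1_L$, and let $X$ be the generic point of $Z$. Let $i_n\colon\Spec L\to Y$ be the point with coordinate $n$, and put $F=\Omega^\infty\bigoplus_{n\geq1}i_{n,*}\ZZ/2[n]$. The image of $W$ misses all these points, so $\bar f^*_{\hyp}F$ is contractible.

Lemma \ref{lem:cup} gives a global section of $F$ whose $n$-th component is $(t_1)\cdots(t_n)\in H^n(L;\ZZ/2)$. Taking residues shows that this class is nonzero. Every nonempty étale $U\to Z$ has a $\CC$-point over some $n\geq 1$, so the section is nontrivial on $U\times_ZY$. Hence $f^*_{\hyp}g_*F$ is not contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(4)]
Let $Y=\Spec L$. In the Postnikov completion of $S_{\et}$, the constant object at $E'$ has global sections $\lim_k\Gamma(S;\tau_{\leq k}E')$. The set of components of this space is $\prod_nH^{n+1}(S;\ZZ/2^n)$. Since $\Gm$ is bounded, Lemma \ref{lem:post} shows that Observation \ref{obs:loc} applies in this setting too.

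Consider the class with components $\kappa_n(t_1)\cdots(t_n)$ on $\Gm\times Y$. If it were pulled back from $Y$ over $U\times Y$, its components would vanish there, as in the proof of (2). Taking residues along $t_n,\ldots,t_1$ would give $\kappa_n|_U=0$ for all $n$, a contradiction.
\end{proof}

\section{Applications: spectra and Künneth formulas}\label{sec:app}

We end with two consequences of Theorem \ref{thm:A}.

\begin{corollary}\label{cor:spectra}
Assume that $f$ is smooth and that $Y$ is noetherian or of finite Krull dimension. Let $F$ be a hypercomplete sheaf of spectra on $Y$, or an object of $D(Y)$. If every residue characteristic $p>0$ of $Z$ acts invertibly on $F$, then $f^*_{\hyp}g_*F\to\bar g_*\bar f^*_{\hyp}F$ is an equivalence.
\end{corollary}

\begin{proof}
The functors $\Omega^{\infty-n}$ are jointly conservative and commute with pullback and pushforward. Each $\Omega^{\infty-n}F$ is admissible, so Theorem \ref{thm:A} applies.
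\end{proof}

Write $\Pi_{\hyp}(S)$ for the shape of $S_{\hyp}$, i.e., the prospace corepresenting $\Gamma_{\hyp}(S;-)$. For locally noetherian $S$, it is given by Friedlander's étale topological type \cite[\S5]{Ho}.

\begin{corollary}[uncompleted Künneth formula]\label{cor:kunneth}
Let $k$ be an algebraically closed field of characteristic zero, let $X$ be a smooth $k$-scheme, and let $Y$ be a $k$-scheme. If $Y$ is noetherian or of finite Krull dimension, then
\[ \Pi_{\hyp}(X\times_kY)\longrightarrow\Pi_{\hyp}(X)\times\Pi_{\hyp}(Y) \]
is an equivalence of prospaces. For arbitrary qcqs $Y$, it is an equivalence after protruncation, but need not be one before.
\end{corollary}

\begin{proof}
We follow \cite[\S4.1]{HHW}. Present $\Pi_{\hyp}(X)$ and $\Pi_{\hyp}(Y)$ by cofiltered diagrams of spaces $(A_i)$ and $(B_j)$. By Lemma \ref{lem:cont} and Mayer--Vietoris, $\Gamma_{\hyp}(X;-)$ preserves filtered colimits. So for every space $E$,
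\[ \colim_{i,j}\Map(A_i\times B_j,E)\simeq\Gamma_{\hyp}(X;\Gamma_{\hyp}(Y;E)). \]
The exchange transformation maps the right side to $\Gamma_{\hyp}(X\times_kY;E)$, and the composite is induced by the map in the statement. It is an equivalence for all $E$ if $Y$ is noetherian or finite-dimensional, by Theorem \ref{thm:A}. It is an equivalence for truncated $E$ and all $Y$, by Proposition \ref{prop:trunc}. The class $\beta$ in the proof of Theorem \ref{thm:D}(2) is not in its image, which gives the last claim.
\end{proof}

\begin{thebibliography}{SGA4}
\bibitem[AM]{AM} M. Artin and B. Mazur, \emph{Etale homotopy}, Lecture Notes in Math. 100, Springer, 1969.
\bibitem[At]{At} M. F. Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math. IHÉS 9 (1961).
\bibitem[BH]{BH} T. Bachmann and M. Hoyois, \emph{Norms in motivic homotopy theory}, Astérisque 425 (2021).
\bibitem[Ca]{Ca} C. Casacuberta, \emph{Anderson localization from a modern point of view}, Contemp. Math. 181 (1995).
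\bibitem[Ch]{Ch} C.-Y. Chough, \emph{Proper base change for étale sheaves of spaces}, J. Eur. Math. Soc. 24 (2022), 3679--3702.
\bibitem[CD]{CD} D.-C. Cisinski and F. Déglise, \emph{Étale motives}, Compos. Math. 152 (2016).
\bibitem[CM]{CM} D. Clausen and A. Mathew, \emph{Hyperdescent and étale $K$-theory}, Invent. Math. 225 (2021); arXiv:1905.06611.
\bibitem[De]{De} C. Deninger, \emph{A proper base change theorem for non-torsion sheaves in étale cohomology}, J. Pure Appl. Algebra 50 (1988).
\bibitem[EGA]{EGA} A. Grothendieck, \emph{Éléments de géométrie algébrique IV}, Publ. Math. IHÉS 28 (1966) and 32 (1967).
\bibitem[Gi]{Gi} J. Giraud, \emph{Cohomologie non abélienne}, Springer, 1971.
\bibitem[GM]{GM} J. P. C. Greenlees and J. P. May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. 113 (1995).
\bibitem[HHW]{HHW} P. J. Haine, T. Holzschuh, and S. Wolf, \emph{Nonabelian basechange theorems and étale homotopy theory}, J. Topol. 17 (2024); arXiv:2304.00938.
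\bibitem[HSS]{HSS} T. Holzschuh, A. Schmidt, and J. Stix, \emph{Quasifibrations in étale homotopy theory}, arXiv:2611.32721.
\bibitem[Ho]{Ho} M. Hoyois, \emph{Higher Galois theory}, J. Pure Appl. Algebra 222 (2018).
\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton, 2009.
\bibitem[Li]{Li} L. Liu, \emph{Chow trace of 1-motives and the Lang--Néron groups}, arXiv:2404.13200.
\bibitem[Ma]{Ma} K. Mattis, \emph{Unstable étale motives}, arXiv:2507.20320.
\bibitem[SAG]{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018.
\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck, and J.-L. Verdier, \emph{Théorie des topos et cohomologie étale des schémas}, Lecture Notes in Math. 269, 270, 305, Springer, 1972--73.
\bibitem[Th]{Th} R. W. Thomason, \emph{Algebraic $K$-theory and étale cohomology}, Ann. Sci. École Norm. Sup. 18 (1985).
\end{thebibliography}

\end{document}
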